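\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Optimal Bounded-Degree Spanners of Delaunay Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well a Delaunay graph can be approximated by a subgraph of maximum degree $k$. Kanj and Perkovi\'c obtained stretch factor $1+2\pi(k\cos\frac{\pi}{k})^{-1}$ for $k\ge14$. We prove that the optimal worst-case stretch factor is exactly $1+2\sin\frac{\pi}{k+1}$ for every $k\ge11$, and we attain it in $O(n\log n)$ time. This formula is false for $3\le k\le6$. We also show that degree $6$ suffices for a constant stretch factor; the smallest published degree for subgraphs of the Delaunay graph was $7$. Finally, for subgraphs of the unit Delaunay graph and $k\ge11$, we determine the optimal stretch factor, which is slightly larger.
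\end{abstract}

\section*{Introduction}

Let $P$ be a set of $n$ points in the plane. The edges of a graph on $P$ are segments, weighted by their length. A spanning subgraph $H$ of such a graph $G$ has \emph{stretch factor} $t$ if every distance in $H$ is at most $t$ times the corresponding distance in $G$.

The Delaunay graph has a constant stretch factor $C_{del}$ with respect to the complete graph~\cite{DFS}. Keil and Gutwin~\cite{KG} proved $C_{del}\le2.42$, Xia~\cite{Xia} proved $C_{del}\le1.998$, and a recent computer-assisted proof by Mo, Cheng and Ding~\cite{MCD} gives $C_{del}\le1.5949$. Since its degree is unbounded, it is natural to ask for the least number $\rho(k)$ such that every Delaunay graph has a subgraph of maximum degree $k$ and stretch factor $\rho(k)$.

Bose, Gudmundsson and Smid~\cite{BGS} gave the first construction of bounded degree. Kanj and Perkovi\'c~\cite{KP} proved
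\[
\rho(k)\le1+\frac{2\pi}{k\cos(\pi/k)}\qquad(k\ge14).
\]
Later work lowered the degree at the price of a larger factor. Kanj and Xia~\cite{KX} reached degree $11$. Bose, Hill and Smid~\cite{BHS} reached degree $8$ with a factor of about $2.21$. Bose, Carmi and Chaitman-Yerushalmi~\cite{BCC} reached degree $7$ with factor $(1+\sqrt2)^2$. Plane spanners of degree $6$~\cite{BCC,BGHP} and of degree $4$~\cite{BKPX,KPT} are known, but they are not subgraphs of the Euclidean Delaunay graph.

We prove three results. The main one is that
\[
\rho(k)=1+2\sin\frac{\pi}{k+1}\qquad\text{for every }k\ge11,
\]
while $\rho(k)$ is strictly larger than this expression for $3\le k\le6$. The second is that $\rho(6)\le311$. The third concerns unit disk graphs. If only Delaunay edges of length at most $1$ are available, then for $k\ge11$ the optimal factor is the expression of Kanj and Perkovi\'c with $k+1$ in place of $k$.

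The main result gives the best possible form of the theorem of~\cite{KP} over its whole range, and it extends that range. At $k=14$ the factor drops from $1.460\ldots$ to $1.415\ldots$, and at $k=11$ it drops from the $2.21$ of~\cite{BHS} to $1.517\ldots$. Combined with~\cite{MCD}, it gives plane spanners of the complete graph with stretch factor $2.26$ at degree $14$ and $2.43$ at degree $11$. As in~\cite{KP}, we replace an edge by a nearby edge at the same vertex, followed by a path through the neighbors of that vertex. Unlike in~\cite{KP}, the nearby edge need not be the shortest in its cone. Section~\ref{sec:udg} shows that the optimum requires replacement paths with edges longer than the edge they replace.

We do not settle the whole range of $k$. In particular, we do not decide whether the formula holds for $7\le k\le10$, or whether $\rho(k)$ is finite for $k=3,4,5$.

\section{Definitions and Background}

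We assume that $n\ge3$, that no three points are collinear and that no four are cocircular. Throughout, $G$ is the Delaunay graph of $P$, and $\bigcirc XYZ$ is the circle through $X,Y,Z$. An edge belongs to $G$ exactly when some circle through its endpoints has no point of $P$ inside. To bound the stretch factor of a subgraph of $G$, it suffices to consider the endpoints of each edge of $G$.

The edges at a vertex $C$ are its \emph{spokes}. They divide the full turn into the \emph{angles at $C$}. If $C$ is on the convex hull, one of these is the outer angle, which exceeds $\pi$. The \emph{width} $w(C,B)$ is the sum of the two angles at $C$ adjacent to the spoke $CB$.

A \emph{fan} at $C$ is a sequence $X_0,\dots,X_m$ of neighbors of $C$, in rotational order, such that every $CX_iX_{i+1}$ is a triangle of $G$. Its \emph{angle} is the sum of the angles $\angle X_iCX_{i+1}$. The vertices $X_0$ and $X_m$ are its \emph{ends}, and the others are \emph{inner}. The path $X_0\cdots X_m$ is its \emph{link}, and $\ell(X_i,X_j)$ is the length of the link between $X_i$ and $X_j$.

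We use two standard consequences of the empty circle property.

\begin{proposition}\label{basic}
\begin{itemize}
\item[(a)] Every edge $CB$ of $G$ satisfies $w(C,B)+w(B,C)>\pi$.
\item[(b)] Let $X,M,Y$ occur in this order in a fan at $C$ of angle less than $\pi$. Then no circle through $C$ and $M$ has both $X$ and $Y$ inside, and $M$ lies inside $\bigcirc CXY$.
\end{itemize}
\end{proposition}

Part (a) is trivial for a hull edge. For any other edge it holds because the two angles opposite the edge sum to less than $\pi$. Part (b) holds because $CM$ has an empty circle and the line $CM$ separates $X$ from $Y$.

\section{Optimal Bounded Degree Spanners of Delaunay Graphs}\label{sec:main}

\begin{theorem}\label{main}
For every integer $k\ge11$, the graph $G$ has a subgraph $G'$ of maximum degree at most $k$ and stretch factor $1+2\sin\frac{\pi}{k+1}$. No smaller factor is valid for all point sets.
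\end{theorem}

Fix $k\ge11$ and put
\[
\theta=\frac{2\pi}{k+1}\le\frac\pi6,\qquad t=1+2\sin\frac\theta2<2 .
\]
For vertices $A,Y$ of a fan at $C$, we say that $A$ \emph{serves} $Y$ if
\[
|CA|+\ell(A,Y)\le t\,|CY|.
\]
Every vertex serves itself. By the triangle inequality, if $A$ serves $Y$, then so does every vertex between them. Call $C$ \emph{round} if all angles at $C$ are at most $\theta$. The link of a round vertex is a cycle, and we may follow it in either direction.

The following lemma solves the problem at a single vertex.

\begin{lemma}\label{anchors}
\begin{itemize}
\item[(i)] Every fan of angle at most $\theta$ has a vertex that serves all of its vertices.
\item[(ii)] Every round vertex has a set of at most $k$ neighbors that together serve all of its neighbors.
\end{itemize}
\end{lemma}

We derive both parts from one inequality. We then show that the choices at different vertices can be combined without exceeding degree $k$, and finish with the lower bounds.

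\subsection{Comparison with a Circle}

Let $A,B$ be consecutive vertices of a fan at $C$. Scale so that $\bigcirc CAB$ has diameter $1$. Measure directions at $C$ from the tangent to this circle, so that its point in direction $u\in(0,\pi)$ is at distance $\sin u$ from $C$. The arc between directions $u<v$ then has length $v-u$, and its chord has length $\sin(v-u)$. Let $a<b$ be the directions of $A$ and $B$.

\begin{lemma}\label{compare}
If the fan continues from $B$ to a vertex $Y$ in direction $y\in[b,\pi)$, then
\[
\frac{|CA|+\ell(A,Y)}{|CY|}\le\frac{\sin a+\sin(b-a)+y-b}{\sin y}.
\]
\end{lemma}

\begin{proof}
Let $B=Y_0,\dots,Y_m=Y$ have directions $u_0<\dots<u_m$, and write $|CY_j|=g_j\sin u_j$. Then $g_0=1$, and $g_j\ge1$ because the circle is empty.

The $g_j$ are nondecreasing. Indeed, suppose $g_{j+1}<g_j$, and dilate the circle about $C$ by the factor $g_j>1$. The result passes through $C$ and $Y_j$ and has both $B$ and $Y_{j+1}$ inside, contrary to Proposition~\ref{basic}(b).

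Put $Q_j=\sin a+\sin(b-a)+u_j-b$, and note that $Q_j\ge\sin u_j$. Moving from $Y_j$ along the dilated circle and then radially to $Y_{j+1}$ shows that
\[
|Y_jY_{j+1}|\le g_j(u_{j+1}-u_j)+(g_{j+1}-g_j)\sin u_{j+1}\le g_{j+1}Q_{j+1}-g_jQ_j .
\]
Since $|CA|+|AB|=g_0Q_0$, summing gives $|CA|+\ell(A,Y)\le g_mQ_m$.
\end{proof}

\begin{lemma}\label{key}
Let $X,A,B,Y$ occur in this order in a fan at $C$, where $A,B$ are consecutive and possibly $X=A$ or $B=Y$. Let $\Phi$ be the angle of the fan from $X$ to $Y$, and let $\gamma=\angle ACB$. If $A$ does not serve $Y$ and $B$ does not serve $X$, then
\[
k\Phi+\gamma>2\pi .
\]
\end{lemma}

\begin{proof}
Suppose that $k\Phi+\gamma\le2\pi$. Let $x\le a<b\le y$ be the directions of the four vertices. Lemma~\ref{compare} and its mirror image give
\begin{align}
\sin a+\sin(b-a)+y-b&>t\sin y,\label{right}\\
\sin b+\sin(b-a)+a-x&>t\sin x.\label{left}
\end{align}
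The first is trivially true if $y\ge\pi$, and the second if $x\le0$. By symmetry, assume $x+y\le\pi$. If $x<0$, replace $x$ by $0$ and $\Phi$ by $y$; all of the above inequalities persist. We can now write
\[
x=\tfrac\pi2-d-h,\qquad y=\tfrac\pi2-d+h,\qquad 0<h=\tfrac\Phi2\le\tfrac\pi{11},\qquad 0\le d\le\tfrac\pi2-h .
\]
In particular, $\sin y-\sin x=2\sin d\sin h$. Put $\varepsilon=\Phi-\gamma\in[0,2h]$. Our assumption gives $\theta\ge2h-\varepsilon/12$, and hence
\begin{equation}\label{tbounds}
t\ge1+2\sin h-\frac{\varepsilon}{12}\qquad\text{and}\qquad t\ge1+\frac{11}{6}\sin h .
\end{equation}

\emph{Case 1: $d\le\pi/12$.} Three times~\eqref{right} plus twice~\eqref{left} reads $F(a,b)>tS$, where
\[
F(a,b)=3(\sin a+y-b)+2(\sin b+a-x)+5\sin(b-a),\qquad S=3\sin y+2\sin x .
\]
On the region $x\le a\le b\le y$ we have
\[
5\cos(b-a)\ge5\cos\tfrac{2\pi}{11}>4.2,\qquad
\cos a\le\sin(\tfrac\pi{12}+\tfrac\pi{11})<0.53,\qquad
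\cos b\ge-\sin\tfrac\pi{11}>-0.29 .
\]
Therefore
\[
-\partial_aF=5\cos(b-a)-2-3\cos a>\tfrac12,\qquad
\partial_bF=5\cos(b-a)-3+2\cos b>\tfrac12,
\]
so $F(a,b)\le F(x,y)-\varepsilon/2$. Using $S=5\cos d\cos h+\sin d\sin h$, we compute
\[
(1+2\sin h)S-F(x,y)=2\sin h\,\bigl[(1+\sin h)\sin d-5(1-\cos d)\cos h\bigr].
\]
This is nonnegative, because $1-\cos d=\sin d\tan\frac d2\le\frac15\sin d$. Since $S\le5$, the first bound in~\eqref{tbounds} yields
\[
F(a,b)\le(1+2\sin h)S-\varepsilon/2\le tS,
\]
a contradiction.

\emph{Case 2: $d>\pi/12$.} The left side of~\eqref{right} is at most $\sin a+y-a\le\sin x+2h$. The second bound in~\eqref{tbounds} gives
\[
t\sin y-\sin x\ge2\sin h\cdot\psi(d),\qquad\text{where }\psi(d)=\sin d+\tfrac{11}{12}\cos(d-h).
\]
The function $\psi$ is concave on $[\frac\pi{12},\frac\pi2-h]$. At the left endpoint it exceeds $1.1>1/\cos h$. At the right endpoint it equals $(1+\frac{11}6\sin h)\cos h$, which is also at least $1/\cos h$ because $\sin h<0.29$. Hence $t\sin y-\sin x\ge2\tan h\ge2h$, contradicting~\eqref{right}.
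\end{proof}

\subsection{Choosing the Anchors}

\begin{proof}[Proof of Lemma~\ref{anchors}(i)]
Let $A$ be the last vertex of the fan that serves all earlier vertices. The first vertex has this property, so $A$ exists. Suppose that $A$ fails to serve a later vertex $Y$. By the choice of $A$, its successor $B$ fails to serve some earlier vertex $X$. Lemma~\ref{key} gives $(k+1)\Phi\ge k\Phi+\gamma>2\pi$, so $\Phi>\theta$, a contradiction.
\end{proof}

For part (ii) we analyze the standard greedy method for piercing circular arcs (see~\cite{HT}).

\begin{proof}[Proof of Lemma~\ref{anchors}(ii)]
Let $C$ have $N$ neighbors. Unroll its link, indexing the neighbors by the integers with period $N$. Let $\alpha(j)$ be the direction of neighbor $j$, so that $\alpha(j+N)=\alpha(j)+2\pi$. The indices that serve $j$ along the unrolled link form a finite interval $I_j$ containing $j$, and $I_{j+N}=I_j+N$. Define
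\[
f(a)=\min\{\max I_j:\ \min I_j>a\}.
\]
Then $f(a)>a$ and $f(a+N)=f(a)+N$, and no $I_j$ lies strictly between $a$ and $f(a)$.

Modulo $N$, the map $f$ has a cycle, say of length $p$. This gives an increasing sequence with $a_{i+1}=f(a_i)$ and $a_{i+p}=a_i+qN$ for some integer $q\ge1$, in which $a_1,\dots,a_p$ are distinct modulo $N$. Choose indices $y_i$ with
\[
\min I_{y_i}>a_{i-1},\qquad \max I_{y_i}=a_i,\qquad y_{i+p}=y_i+qN .
\]
Then $y_i\le a_i<a_i+1\le y_{i+1}$. Moreover, $a_i$ does not serve $y_{i+1}$, and $a_i+1$ does not serve $y_i$. Hence
\[
k\bigl(\alpha(y_{i+1})-\alpha(y_i)\bigr)+\bigl(\alpha(a_i+1)-\alpha(a_i)\bigr)>2\pi .
\]
This is trivial if the first difference is at least $2\pi/k$, and otherwise it is Lemma~\ref{key}.

Sum over $i=1,\dots,p$. The first differences add up to $2\pi q$. The second differences are distinct angles at $C$, so they add up to at most $2\pi$. Thus $kq+1>p$, that is, $p\le kq$.

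It follows that $a_{i+k}\ge a_i+N$ for some $i$, since otherwise $a_{kq}<a_0+qN=a_p$. We choose the neighbors $a_i,\dots,a_{i+k-1}$. An interval $I_j$ that avoided all of them modulo $N$ would have a translate strictly between $a_i$ and $a_i+N$. That translate would lie strictly between two successive terms of the sequence, which is impossible.
\end{proof}

\subsection{The Algorithm}

Call the edge $CB$ \emph{narrow at $C$} if $w(C,B)\le3\theta$, and \emph{wide at $C$} otherwise. Since $6\theta\le\pi$, Proposition~\ref{basic}(a) shows that \emph{no edge is narrow at both ends}. Hull edges are wide at both ends, and all spokes of a round vertex are narrow there.

At a vertex that is not round, a \emph{run} is a fan formed by a maximal sequence of consecutive narrow spokes. If all spokes are narrow, we form a single run by cutting the cyclic order at an angle greater than $\theta$.

\begin{center}
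\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Algorithm Anchors and Links}\\
\textsc{Input:} the Delaunay graph $G$ and an integer $k\ge11$.\quad
\textsc{Output:} a subgraph $G'$.
\begin{enumerate}
\item At each round vertex, choose at most $k$ \emph{anchors} by Lemma~\ref{anchors}(ii).
\item At each other vertex $C$, scan each run and cut it greedily into maximal fans of angle at most $\theta$, called \emph{groups}. Among the vertices of a group that serve the whole group, make one closest to $C$ its \emph{anchor}.
\item Put into $G'$ the edges that are wide at both ends, the spoke to every anchor, and the entire link of every round vertex. Also put in the link edges of every group, except those incident with an end of the group that is not its anchor.
\item Consider the pairs $(C,B)$ in which $B$ is an end, but not the anchor, of a group at $C$, in order of nonincreasing $|CB|$. If $CB$ is not yet in $G'$, add the link edge of that group incident with $B$.
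\end{enumerate}
\end{minipage}}
\end{center}

An edge missing from $G'$ is narrow at one of its ends, say $C$. Its other end is served by an anchor of $C$, and steps 3 and 4 put the serving path into $G'$. Thus $G'$ has stretch factor $t$. The degree bound rests on two properties.

\begin{lemma}\label{ends}
Let $B$ be an end of a group at $C$, and let $M$ be its neighbor in the group.
\begin{itemize}
\item[(i)] If $B$ is the anchor, then $\angle CBM>2\theta$.
\item[(ii)] If step 4 adds $BM$ for the pair $(C,B)$, then $CB$ is not in the final graph.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $|CM|<|CB|$. Going from $M$ to the point of $CB$ at distance $|CM|$ from $C$, and then to $B$, shows that
\[
|CM|+|MB|\le|CB|+2|CM|\sin\tfrac\theta2\le t|CB|.
\]
So $M$ serves $B$. It also serves the rest of the group, because $B$ does. This contradicts the choice of the anchor. Therefore $|CB|\le|CM|$, and $\angle CBM\ge(\pi-\theta)/2>2\theta$.

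(ii) We claim that $|MB|<|CB|$. If $|CM|\le|CB|$, this follows from $\angle MCB<\pi/3$. Otherwise we use the fact that $M$ serves $B$, which gives $|MB|\le(t-1)|CB|<|CB|$. The claim holds for every pair in step 4. Hence every edge added once $(C,B)$ is reached is shorter than $CB$.
\end{proof}

\begin{lemma}\label{degree}
Every vertex $B$ has degree at most $k$ in $G'$.
\end{lemma}

\begin{proof}
Call an edge $BM$ of $G'$ \emph{extra} if it is narrow at $B$ and $M$ is not an anchor of $B$. Such an edge was inserted as a link edge on behalf of a vertex $C$ for which $CBM$ is a triangle and $CB$ is narrow at $C$. So $BC$ is wide at $B$ and is consecutive with $BM$. Charge $BM$ to this spoke $BC$. There are three types of charge.
\begin{itemize}
\item[(a)] $B$ is an end of its group at $C$ and is not the anchor. Then $BC\notin G'$, by Lemma~\ref{ends}(ii).
\item[(b)] $B$ is an end of its group at $C$ and is the anchor. Then $\angle MBC>2\theta$, by Lemma~\ref{ends}(i).
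\item[(c)] $B$ is an inner vertex of its group at $C$, or $C$ is round. Then $w(C,B)\le2\theta$, so $w(B,C)>4\theta$.
\end{itemize}

Suppose first that no spoke is wide at $B$. Then there are no extra edges. If $B$ is round, it has at most $k$ anchors. If not, its single run has angle less than $2\pi-\theta=k\theta$. A run with $g$ groups has angle at least $(g-1)\theta$, so again there are at most $k$ anchors.

Suppose next that all spokes are wide at $B$. Their widths sum to $4\pi$, so there are fewer than $4\pi/(3\theta)\le k$ of them.

In the remaining case, runs alternate around $B$ with \emph{blocks}, the maximal sequences of consecutive wide spokes. Consider a block of $m$ spokes. Let $\beta_0,\dots,\beta_m$ be the angles adjacent to them, in order, and let $\Gamma=\sum_i\beta_i$. Note that $\beta_{i-1}+\beta_i>3\theta$ for each $i$. Let $\nu$ count the spokes of the block that are in $G'$, together with the extra edges charged to the block. At most one extra edge is charged from each side. We claim that
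\begin{equation}\label{block}
\Gamma>(\nu+1)\theta .
\end{equation}

Let $m=1$. If there is a charge of type (c), then $\nu\le3$ and $\Gamma>4\theta$. Otherwise there is at most one charge, so $\nu\le2$, and $\Gamma>3\theta$.

Let $m\ge2$, and let $e\le2$ be the number of charges of type (b) or (c). A charge of type (a) is offset by a missing spoke, so $\nu\le m+e$. If $m$ is odd, pairing the angles gives $\Gamma>\frac32(m+1)\theta\ge(m+3)\theta$, as required.

If $m$ is even, pairing gives $\Gamma>\frac32m\theta\ge(m+1)\theta$. A charge of type (b) improves this bound by $2\theta$, since we may leave its angle unpaired. A charge of type (c) improves it by $\theta$, since we may start the pairing on its side. This proves~\eqref{block} unless $m=2$ and there are two charges of type (c). In that case, let $BC$ and $BD$ be the spokes of the block. The vertices on both sides of $B$ in the link of $C$ are joined to $C$ by edges narrow at $C$, so $CD$ is narrow at $C$. Symmetrically it is narrow at $D$, which is impossible. Thus~\eqref{block} holds.

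Finally, sum~\eqref{block} over all blocks, and add the bound $(g-1)\theta$ for each run. Blocks and runs are equally numerous, so
\[
2\pi>\theta\Bigl(\sum\nu+\sum g\Bigr)\ge\theta\deg_{G'}(B).
\]
Hence $\deg_{G'}(B)<k+1$.
\end{proof}

The vertices that serve a given vertex form an interval. After prefix sums of the link lengths have been computed, its ends can be found by binary search. The rest of the algorithm consists of sorting and linear scans. Since $G$ can be computed in $O(n\log n)$ time, we obtain the following.

\begin{corollary}
For $k\ge11$, a plane spanner of the complete graph on $P$ with maximum degree $k$ and stretch factor $(1+2\sin\frac{\pi}{k+1})\,C_{del}$ can be computed in $O(n\log n)$ time.
\end{corollary}

\subsection{Lower Bounds}

The next proposition completes the proof of Theorem~\ref{main}. Its first example is the familiar wheel; compare the degree $4$ lower bound of Dumitrescu and Ghosh~\cite{DG}. All our examples can be perturbed into general position with an arbitrarily small change in the bounds.

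\begin{proposition}
For every $k\ge3$ we have $\rho(k)\ge1+2\sin\frac{\pi}{k+1}$. The inequality is strict for $3\le k\le6$.
\end{proposition}

\begin{proof}
Let $\theta=2\pi/(k+1)$. Take a point $C$ and the vertices $V_0,\dots,V_k$ of a regular polygon inscribed in the unit circle about $C$. Every $CV_i$ is a Delaunay edge, and a subgraph of degree at most $k$ omits one of them. Any other path from $C$ to that vertex has length at least $1+2\sin\frac\theta2$.

Now let $k\le6$. The circle $\bigcirc CV_iV_{i+1}$ has diameter $D=1/\cos\frac\theta2$. On its arc from $V_i$ to $V_{i+1}$ that avoids $C$, place $A_i$ and $B_i$ with $\angle V_iCA_i=\angle B_iCV_{i+1}=\varepsilon$, for a small $\varepsilon>0$. Move all these new points toward $C$ by a common factor arbitrarily close to $1$. Then every point is a Delaunay neighbor of $C$. The Delaunay graph consists of the spokes, the link of $C$, and the hull edges $B_{i-1}A_i$.

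A subgraph of degree at most $k$ has no spoke to one of the $k+1$ triples $\{B_{i-1},V_i,A_i\}$. A path from $C$ to $V_i$ must then enter this triple through $B_iA_i$ or $A_{i-1}B_{i-1}$. Up to an arbitrarily small error, its length is at least
\[
|CB_i|+|B_iA_i|+|A_iV_i|=D\bigl(\cos(\tfrac\theta2-\varepsilon)+\sin(\theta-2\varepsilon)+\sin\varepsilon\bigr).
\]
At $\varepsilon=0$ this equals $1+2\sin\frac\theta2$. Its derivative there is $D(1+\sin\frac\theta2-2\cos\theta)$, which is positive for $2\pi/7\le\theta\le\pi/2$.
\end{proof}

\section{Delaunay Subgraphs of Degree Six}

Call a path joining the ends of an edge $e$ \emph{strong} if none of its edges is longer than $e$. Suppose that a subgraph of $G$ has a strong path for every edge of $G$. Then, for each $r$, its edges of length at most $r$ give the same components as those of $G$. Hence it contains a Euclidean minimum spanning tree (EMST).

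\begin{theorem}\label{six}
The graph $G$ has a subgraph of maximum degree at most $6$ in which every edge $e$ of $G$ has a strong path of length at most $311|e|$.
\end{theorem}

Put $\varphi=2\pi/7$. At this degree we cannot afford whole links. We keep a matching in each link and replace its other edges recursively. The main task is to show that the recursion does not accumulate stretch.

\subsection{Outward and Inward Fans}

A fan at $C$ from $N$ to $B$ is \emph{outward} if its angle is at most $\varphi$ and the line $NB$ separates all its inner vertices from $C$. By Proposition~\ref{basic}(b), its link lies in the circular segment of $\bigcirc CNB$ cut off by $NB$ away from $C$. Part (i) of the next lemma is due to Keil and Gutwin~\cite{KG}; we include a proof in the form that we need.

\begin{lemma}\label{outward}
Let an outward fan from $N$ to $B$ have angle $\gamma$ and link length $L$.
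\begin{itemize}
\item[(i)] $L\le|NB|\,\gamma/\sin\gamma\le1.15\,|NB|$.
\item[(ii)] The link contains a matching that avoids its last edge and whose total length $\mu$ satisfies $L-\mu\le|NB|-\mu/50$.
\end{itemize}
\end{lemma}

\begin{proof}
Both parts are trivial if there is no inner vertex.

(i) We use induction on the number of inner vertices. Let $s(u)=u/\sin u$, an increasing function, and scale so that $|NB|=\sin\gamma$. Let $M$ be an inner vertex closest to the line $NB$. Then the fans from $N$ to $M$ and from $M$ to $B$ are outward.

Put $p=\angle MNB$, $q=\angle MBN$ and $\omega=\gamma-p-q$. Since $M$ is inside $\bigcirc CNB$, we have $p\le\angle MCB$ and $q\le\angle NCM$. So $\omega\ge0$, and the two smaller fans have angles at most $q+\omega$ and $p+\omega$. The law of sines gives
\[
|NM|=\frac{\sin\gamma\sin q}{\sin(p+q)}=\sin(q+\omega)-\frac{\sin p\sin\omega}{\sin(p+q)} .
\]
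By induction, and because $s(q+\omega)\sin\omega\ge\omega$,
\[
\ell(N,M)\le|NM|\,s(q+\omega)\le q+\omega-\frac{\omega\sin p}{\sin(p+q)} .
\]
Add the symmetric bound for $\ell(M,B)$ and use $\sin p+\sin q\ge\sin(p+q)$. This gives $L\le\gamma$.

(ii) Draw $NB$ horizontally from left to right, with $C$ below it. Let $Z'$ follow $Z$ on the link. Then $Z'$ lies in the closed disk of $\bigcirc CZB$, so the direction of $ZZ'$ is at most $\gamma$ above that of $ZB$. The latter does not point upward. Together with the mirror argument, this shows that every link edge makes an angle of at most $\varphi$ with the direction of $NB$.

Now let $MB$ be the last edge, and put $\delta=\angle MBN$ and $E=\ell(N,M)$. Among the edges from $N$ to $M$, take the heavier of the two alternating matchings. Then $\mu\ge E/2$.

Suppose that $\delta\le\pi/14$. Apply the linear functional $(v_1,v_2)\mapsto v_1-v_2\tan\frac\delta2$ to the link edges. Its value on the last edge is $|MB|$. On every other edge its value is at least $\cos\varphi-\sin\varphi\tan\frac\pi{28}>0.53$ times the length. Summing gives $|NB|\ge|MB|+0.53E$, so
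\[
L-\mu\le|NB|+0.47E-\mu\le|NB|-0.06\mu .
\]

Suppose that $\delta>\pi/14$. Since $M$ lies in the circular segment,
\[
\frac{|MB|}{|NB|}\le\frac{\sin(\gamma-\delta)}{\sin\gamma}\le\frac{\sin(\varphi-\pi/14)}{\sin\varphi}<0.8 .
\]
Hence $L-\mu\le(L+|MB|)/2\le0.975|NB|$, while $\mu/50\le L/50\le0.023|NB|$.
\end{proof}

The following decomposition is the inward path of Kanj and Perkovi\'c~\cite{KP}.

\begin{lemma}\label{inward}
Let a fan at $C$ from $A$ to $B$ have angle at most $\varphi$, and suppose that none of its spokes is shorter than $CA$. Let $A=N_0,\dots,N_s=B$ be the chain of the convex hull of its vertices that faces $C$.
\begin{itemize}
\item[(i)] The $N_i$ cut the fan into outward fans, its \emph{pieces}, and $|CN_0|\le\dots\le|CN_s|$.
\item[(ii)] For each $j$, $\ \sum_{i>j}|N_{i-1}N_i|\le|CB|-\bigl(1-2\sin\frac{\angle N_jCB}{2}\bigr)|CN_j|$.
\item[(iii)] Every link edge is shorter than $CB$.
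\end{itemize}
\end{lemma}

\begin{proof}
(i) The pieces are outward by the definition of the hull, and $|CN_0|\le|CN_1|$ by assumption. If $|CN_{i-1}|\le|CN_i|$, then $\angle N_{i-1}N_iC$ is acute. By convexity $\angle CN_iN_{i+1}$ is then obtuse, so $|CN_i|<|CN_{i+1}|$.

(ii) Let $N'$ be the point of $CB$ with $|CN'|=|CN_j|$. By (i), the convex chain $N_j\cdots N_s$ lies in the triangle $N_jN'B$. Its length is therefore at most $|N_jN'|+|N'B|$.

(iii) The link of a piece lies in a circular segment whose diameter is its chord $N_{i-1}N_i$. This chord is shorter than $CN_i$, because $\varphi<\pi/3$.
\end{proof}

\subsection{The Construction}

We start with a greedy selection in the spirit of~\cite{BCC,BHS}. Scan the edges of $G$ by nondecreasing length. Keep an edge unless it forms an angle of at most $\varphi$ with an edge already kept, at a common endpoint. Let $G_0$ consist of the kept edges.

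Call a fan $A=M_0,\dots,M_r=B$ at $C$, with $r\ge1$, \emph{good} if its angle is at most $\varphi$, the edge $CA$ is kept, and $CA$ was scanned before its other spokes. We say that it \emph{covers} $CM_1,\dots,CM_r$. All of these edges are rejected.

\begin{lemma}\label{cover}
There is a family of good fans that covers every rejected edge and in which no two fans share a triangle.
\end{lemma}

\begin{proof}
Let $CB$ be rejected because of an edge at $C$. Let $CA$ be the earliest kept edge at $C$ within angle $\varphi$ of $CB$. We show that the fan from $A$ to $B$ is good.

Otherwise its earliest spoke is $CM$ for an inner vertex $M$, and $CM$ is rejected. Both angles at $M$ adjacent to $MC$ are at least $(\pi-\varphi)/2>\varphi$. So $CM$ was rejected because of an earlier kept edge $CA'$, which lies outside the fan. If $A'$ lies beyond $A$, then two kept edges are within angle $\varphi$. If it lies beyond $B$, it contradicts the choice of $A$.

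Now take a covering family of good fans with the smallest total number of triangles, counted with multiplicity. The last spoke of a fan is covered by no other fan, since otherwise that fan could be shortened or deleted.

Suppose that two fans at the same vertex share a triangle. If they turn in the same direction, their kept spokes are within angle $\varphi$ and so coincide. One fan is then a prefix of the other. If they turn in opposite directions, neither reaches the kept spoke of the other. In both cases some last spoke is covered twice, a contradiction.

Suppose that fans at distinct vertices $C$ and $C'$ share a triangle. Its angles at $C$ and $C'$ are at most $\varphi$, so $CC'$ is its strictly longest side. Hence $CC'$ is the first spoke of neither fan. It is covered by both, so it is the last spoke of neither. Thus $w(C,C')+w(C',C)\le2\varphi<\pi$, contrary to Proposition~\ref{basic}(a).
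\end{proof}

\begin{proof}[Proof of Theorem~\ref{six}]
Fix the family of Lemma~\ref{cover}. For each fan $A=M_0,\dots,M_r=B$ at $C$ in the family, add to $G_0$ the matchings that Lemma~\ref{outward}(ii) provides for its pieces, with one exception: if $\angle CAM_1\le2\varphi$, add nothing from the first piece.

\emph{Degree.} No matching contains the last edge of its piece. So a fan adds at most one edge at each of its vertices, and none at $B$. If it adds an edge at a vertex $V$, then its triangles fill a sector at $V$ of angle greater than $2\varphi$. For $V=A$ this holds by our rule. For an inner vertex it follows from $w(V,C)>\pi-\varphi>2\varphi$.

The sectors at $V$ coming from different fans have disjoint interiors, and these interiors contain no kept edge. Every gap between consecutive kept edges at $V$ exceeds $\varphi$. A gap that contains $j\ge1$ sectors exceeds $2j\varphi\ge(j+1)\varphi$. Hence $\varphi\deg(V)<2\pi$, and $\deg(V)\le6$.

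\emph{Stretch.} For a fan of the family, let $\mu$ be the total length of the chosen matchings, and let $U=\ell(A,B)-\mu$. We claim that
\begin{equation}\label{gain}
U\le|CB|-\frac{|CA|+\mu}{270}.
\end{equation}
If $\angle CAM_1>2\varphi$, then Lemmas~\ref{outward}(ii) and~\ref{inward}(ii) give $U\le|CB|-0.13|CA|-\mu/50$.

Otherwise, put $\gamma_1=\angle ACN_1$. We have
\[
(\pi-\varphi)/2\le\angle CAN_1\le\angle CAM_1\le2\varphi,
\]
so $\sin\angle CAN_1\ge\cos\frac\varphi2$. By Lemma~\ref{outward}(i) and the law of sines, the link of the first piece has length at most $\gamma_1|CN_1|/\cos\frac\varphi2$. By Lemmas~\ref{outward}(ii) and~\ref{inward}(ii), the other pieces contribute at most $|CB|-(1-\varphi+\gamma_1)|CN_1|-\mu/50$ to $U$. Therefore
\[
U\le|CB|-\Bigl(1-\frac{\varphi}{\cos(\varphi/2)}\Bigr)|CN_1|-\frac{\mu}{50}.
\]
Since $1-\varphi/\cos(\varphi/2)=0.00374\ldots>1/270$ and $|CN_1|\ge|CA|$, this proves~\eqref{gain}.

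Call an edge \emph{primary} if it is kept or is the last spoke of a fan of the family. Any other edge is a spoke whose two triangles both lie in one fan. It cannot be a link edge of the family, because the fans share no triangle. So all link edges are primary.

We show by induction on length that every primary edge $e$ has a strong path of length at most $270|e|$. This is clear for kept edges. For a last spoke $CB$, take $CA$ and follow the link, replacing each link edge outside the matchings by its own path. The induction applies by Lemma~\ref{inward}(iii). The total length is at most $|CA|+\mu+270U$, which is at most $270|CB|$ by~\eqref{gain}.

Finally, let $CM$ be a covered spoke that is not primary. Apply Lemmas~\ref{outward}(i) and~\ref{inward} to the fan from $A$ to $M$. We obtain a strong path of length at most
\[
|CA|+270\cdot1.15\,\bigl(|CM|-0.13|CA|\bigr)\le311\,|CM|. \qedhere
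\]
\end{proof}

\section{Optimal Spanners of Unit Delaunay Graphs}\label{sec:udg}

Let $UDel$ consist of the edges of $G$ of length at most $1$. It has stretch factor at most $2.42$ with respect to the unit disk graph~\cite{BMNSZ}. A strong path for an edge of $UDel$ stays within $UDel$. Theorem~\ref{six} therefore also applies to $UDel$. Theorem~\ref{main} does not, because an anchor may be farther from $C$ than a vertex it serves. The optimum in this setting is as follows. We do not treat distributed implementations.

\begin{theorem}
Let $k\ge11$, $\theta=2\pi/(k+1)$ and $\tau=1+\theta/\cos\frac\theta2$. The graph $G$ has a subgraph of maximum degree at most $k$ in which every edge $e$ of $G$ has a strong path of length at most $\tau|e|$. This subgraph contains an EMST, and its intersection with $UDel$ has stretch factor $\tau$ with respect to $UDel$. No factor smaller than $\tau$ can be guaranteed for subgraphs of $UDel$ of maximum degree $k$.
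\end{theorem}

\begin{proof}
We first rederive the path estimate of~\cite{KP}. Consider a fan as in Lemma~\ref{inward}, of angle at most $\theta$, and a piece of it with angle $\gamma$. Normalize $\bigcirc CN_{i-1}N_i$ as in Section~\ref{sec:main}. The direction $v$ of $N_i$ satisfies $\gamma<v\le(\pi+\gamma)/2$. By Lemma~\ref{outward}(i),
\[
\frac{|CN_{i-1}|+\ell(N_{i-1},N_i)}{|CN_i|}\le\frac{\sin(v-\gamma)+\gamma}{\sin v}\le1+\frac{\gamma}{\cos(\gamma/2)} .
\]
The second inequality holds because the middle expression has derivative $(\sin\gamma-\gamma\cos v)/\sin^2v>0$. Summing over the pieces gives $|CA|+\ell(A,B)\le\tau|CB|$. This path is strong by Lemma~\ref{inward}(iii).

Now run the algorithm of Section~\ref{sec:main} with different anchors. In each group, take the vertex closest to $C$. At a round vertex, take its nearest neighbor, which handles all spokes within angle $\theta$ of it on either side. The remaining spokes span an angle less than $(k-1)\theta$. Cut them greedily into at most $k-1$ fans of angle at most $\theta$, and take the closest vertex of each.

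Lemma~\ref{ends}(i) still holds because the anchor is closest. Lemma~\ref{ends}(ii) still holds by Lemma~\ref{inward}(iii). So the proof of Lemma~\ref{degree} applies unchanged, and the upper bound follows.

For the lower bound, start from the wheel $C,V_0,\dots,V_k$ of radius $1$. The arc of $\bigcirc CV_iV_{i+1}$ from $V_i$ to $V_{i+1}$ that avoids $C$ has length $\tau-1$. Replace it by a slightly flatter circular arc with the same ends, and place many evenly spaced points on it. The new points are at distance greater than $1$ from $C$. After inversion about $C$, all points other than $C$ are in convex position around $C$, so all of them are Delaunay neighbors of $C$. Only the spokes $CV_i$ belong to $UDel$.

A subgraph of degree at most $k$ omits some $CV_i$. A simple path from $C$ to $V_i$ then begins with another spoke $CV_j$ and afterwards avoids the interior of the link polygon. On leaving $V_j$ it must go around half of a convex arc to reach the bisector of an adjacent sector. It must do the same on approaching $V_i$. As the sampling becomes dense and the flattening vanishes, the resulting lower bound on its length tends to $\tau$.
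\end{proof}

\end{document}
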